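\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}[1]{{\bf E}\!\left(#1\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\de}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\hM}{\widehat{\mathcal{M}}_c}
\newcommand{\tM}{\widetilde{\mathcal{M}}_c}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tr}{Tr}

\title{Axion monodromies, fivebrane partition functions\\ and the topology of hypermultiplet moduli spaces}
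\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the full monodromy group of a Calabi-Yau threefold acts on the perturbative hypermultiplet moduli space of type IIA string theory. Alexandrov, Persson and Pioline described this space up to an unknown shift of the Neveu-Schwarz axion, which has since been fixed for large volume monodromies only. We give the shift for every monodromy, in terms of a finite Gauss sum and the $\nu$-invariant of a seven-dimensional mapping torus. We prove that these shifts obey the group law, so that the axion lives in an ordinary circle bundle for any Euler number. We then prove that the fivebrane theta series, normalized by the genus one amplitude of the B-model, is single-valued on this bundle, and that this property characterizes it. At a conifold point the result is the one required by D-instantons. For the mirror quintic it reproduces, from topology alone, the large volume shift required by S-duality.
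\end{abstract}

\section{Introduction and Summary}

The local geometry of the hypermultiplet (HM) moduli space in type IIA string theory on a Calabi-Yau (CY) threefold $\cX$ is known in perturbation theory \cite{oneloop} and in the presence of D-instantons \cite{APSV}. NS5-brane instantons also probe its global structure. They depend on the Neveu-Schwarz (NS) axion $\sigma$ through $e^{-\I\pi k\sigma}$, and multiply this phase by a theta series whose wave function, for $k=1$, was argued in \cite{APP} to be the topological string amplitude. Neither factor is single-valued when the complex structure of $\cX$ is carried around a loop. In this paper we compute both phases for an arbitrary loop, and show that they cancel. The rest of the introduction recalls what was known and states the results. Throughout, $\E{x}=e^{2\pi\I x}$ and $\chi$ is the Euler number of $\cX$.

\subsection{The axion circle bundle}

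At fixed string coupling, the HM moduli space is parametrized by a point of the complex structure moduli space $\cM_c$, the Ramond-Ramond (RR) field $C\in H^3(\cX,\IR)$, and $\sigma$. The axion enters the one-loop metric through a connection $D\sigma/2$ with curvature
\be\label{curv}
\omega_{\mathcal T}+\frac{\chi}{24}\,\omega_{\mathcal{SK}}\,,
\ee
where the two terms involve the K\"ahler forms of the RR torus and of $\cM_c$. The first main result of \cite{APP}, announced in \cite{APP0}, is that $e^{\I\pi\sigma}$ should take values in $\cL_\Theta\otimes\cL^{\chi/24}$, with $\cL_\Theta$ a theta line bundle and $\cL$ the Hodge bundle. The fractional power was interpreted as a twisted bundle. Its definition requires a constant shift $2\kappa(M)$ of $\sigma$ for each monodromy $M$, which was left undetermined. It was suggested in \cite{APP}, by analogy with the Dedekind function \cite{Atiyah}, that $\kappa(M)$ should be tied to the genus one amplitude of the B-model. The review \cite{review} records the cancellation between the phases of the axion and of the fivebrane partition function as an expectation.

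Alexandrov and Banerjee \cite{AB} later showed that, in the mirror type IIB theory, the large volume monodromies $b^a\mapsto b^a+\epsilon^a$ close into a group with S-duality if they shift $C$ by half-periods and if
\be\label{ABvalue}
\kappa=-\frac{c_{2,a}\epsilon^a}{24}\,,
\ee
where $c_2$ is the second Chern class of the mirror. The one-instanton metric of \cite{ABe} relies on this result. To our knowledge $\kappa$ has not been determined beyond this Abelian subgroup, nor has it been shown that a consistent choice exists on the whole monodromy group.

\subsection{Monodromies and mapping tori}

A monodromy $M$ acts on the axions by a transformation of the form
\be\label{gform}
(C,\sigma)\ \mapsto\ \bigl(MC+u,\ \sigma+2\kappa-\ip{u}{MC}\bigr).
\ee
Compatibility with large gauge transformations fixes $u$ modulo the integer lattice. The induced map on the RR torus has a fixed locus with finitely many components $F$, and over each of them $\sigma$ is shifted by a constant $2h(F)$. On the other hand, the family of threefolds over the loop $M$ is a closed 7-manifold with an $SU(3)$-structure. It has an invariant $\nu(M)\in\IZ/48$, of the kind introduced for $G_2$-structures by Crowley and Nordstr\"om \cite{CN}. Our first result is the following.

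\medskip\noindent
{\bf (I)} {\it For every CY threefold, the condition
\be\label{main}
\sum_F \E{h(F)}\ \in\ \IR_{>0}\cdot\E{\frac{\nu(M)}{24}}
\ee
determines $\kappa$ modulo 1 and defines an action of the full monodromy group, compatible with K\"ahler transformations. The quotient is a circle bundle $\cC$, with curvature \eqref{curv}, over a torus bundle on $\cM_c$. For half-integer characteristics, $24\kappa$ is an integer.}

\medskip
No twisting is needed when $\chi$ is not divisible by 24. The torus bundle, however, cannot always be identified with the intermediate Jacobian. We show this for the intersection of a quadric and a quartic.

\subsection{The fivebrane partition function}

Equation \eqref{main} fixes the phase of the metaplectic operator by which $M$ acts on the fivebrane wave function. Let $\cZ$ be the Gaussian theta series of one fivebrane, including the factor $e^{-\I\pi\sigma}$, and normalized by the holomorphic part of the genus one amplitude of \cite{BCOV}. The precise definition is \eqref{defZ}. Our second result is the expected cancellation.

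\medskip\noindent
{\bf (II)} {\it For every CY threefold, $\cZ$ is a single-valued section of $\cL^{-2}$ over $\cC$. No other choice of the shifts $\kappa$ has this property.}

\medskip
The ideas behind this statement have a long history. Witten \cite{Witten} and Hopkins and Singer \cite{HS} constructed the fivebrane line bundle from Chern-Simons invariants in seven dimensions. Lee, Miller and Weintraub \cite{LMW} related theta multipliers to invariants of mapping tori. Monnier \cite{Monnier} used Gauss sums of mapping tori to derive a formula for the global anomaly of a self-dual field, which involves a choice of fourth root, and argued that fivebrane anomalies cancel. These works do not give the action on the HM moduli space. In our proof no root has to be chosen, because the eta invariant of the signature operator is kept as a real number, as in \cite{Atiyah} and in the analytic formula for $\nu$ of \cite{CGN}.

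\subsection{D-instantons and S-duality}

Our third result compares \eqref{main} with two physical requirements which play no role in its derivation.

\medskip\noindent
{\bf (III)} {\it At a conifold point with primitive vanishing cycle, $\nu=1$, and \eqref{main} is exactly the transformation produced by the light D-instantons. For complete intersections in projective space, this property singles out \eqref{main} and forces the D-instanton and fivebrane characteristics to coincide. At a large complex structure point, $\kappa=-a/2$, where $a$ is the vanishing order of the BCOV torsion.}

\medskip
Genus one mirror symmetry predicts $a=c_{2,a}\epsilon^a/12$, and the last statement then becomes \eqref{ABvalue}. For the mirror quintic we obtain \eqref{ABvalue} without using this prediction.

\subsection{Outline}

$\bullet$ In Section \ref{sec2} we formulate the problem and relate Gauss sums to metaplectic operators. $\bullet$ In Section \ref{sec3} we define $\nu$ and prove (I). $\bullet$ In Section \ref{sec4} we prove (II). $\bullet$ In Section \ref{sec5} we prove (III) and work out the quintic and its mirror. $\bullet$ Section \ref{sec6} discusses what remains open. $\bullet$ Appendix \ref{appA} contains the proofs of three identities from symplectic linear algebra.

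\section{Axions, theta series and Gauss sums}\label{sec2}

In this section we describe all the ways in which monodromies can act on the axions, and attach to each transformation a phase which does not depend on a choice of symplectic frame.

\subsection{Conventions}

Let $\cX$ be a smooth projective threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. We regard the connected moduli space $\cM_c$ of its polarized deformations as an orbifold, so that it carries a universal family. Loops and bundles are understood in the orbifold sense. Let $\Gamma$ be $H^3(\cX,\IZ)$ modulo torsion, and $V=\Gamma\otimes\IR$. In a symplectic basis $C=(\zeta^\Lambda,\tz_\Lambda)$ and
\be
\ip{C}{C'}=\int_\cX C\wedge C'=\tz_\Lambda\zeta'^\Lambda-\zeta^\Lambda\tz'_\Lambda\,.
\ee

We keep the phase of the holomorphic three-form as a coordinate. Let $\hM$ be the circle bundle over $\cM_c$ of three-forms $\Omega\in\cL$ with $\I\ip{\Omega}{\bar\Omega}=1$. The K\"ahler connection is the one-form $\cA$ on $\hM$ defined by $\nabla\Omega=\I\cA\,\Omega$, where $\nabla$ is the Chern connection of $\cL$. Thus $\omega_{\mathcal{SK}}=c_1(\cL)=-\de\cA/2\pi$. The group $\widehat G=\pi_1(\hM)$ acts on the universal cover $\tM$ of $\hM$. We use the same letter for $M\in\widehat G$ and for its image in $Sp(\Gamma)$, so that $\Omega(Mp)=M\Omega(p)$. The loop $e^{\I\theta}\Omega$, $0\le\theta\le2\pi$, is a central element $M_\circ$. It acts trivially on $\Gamma$, and $\pi_1(\cM_c)=\widehat G/\langle M_\circ\rangle$.

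At fixed coupling, the one-loop metric \cite{oneloop,APP} is a linear combination of the metric on $\cM_c$, the Hodge norm of $\de C$, the term $|\ip{\Omega}{\de C}|^2$, and the square of
\be\label{Dsigma}
D\sigma=\de\sigma+\ip{C}{\de C}-\frac{\chi}{24\pi}\,\cA\,.
\ee
It is defined on the quotient of $\tM\times V\times\IR$ by the K\"ahler transformations
\be\label{kahler}
(\Omega,C,\sigma)\mapsto\Bigl(e^{\I\theta}\Omega,\ C,\ \sigma+\frac{\chi\,\theta}{24\pi}\Bigr),\qquad\theta\in\IR\,.
\ee
The metric is invariant under $(p,C,\sigma)\mapsto(Mp,MC,\sigma)$ and under the translations
\be
T_{u,\kappa}(C,\sigma)=\bigl(C+u,\ \sigma+2\kappa-\ip{u}{C}\bigr),\qquad
T_{u,\kappa}T_{u',\kappa'}=T_{u+u',\,\kappa+\kappa'-\frac12\ip{u}{u'}}\,.
\ee

\subsection{Lifts of the monodromy group}\label{sec22}

Large gauge transformations form the group
\be
\Gamma_q=\{T_{H,\kappa}\ :\ H\in\Gamma,\ \kappa\in q(H)+\IZ\}\,,
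\ee
where $q:\Gamma\to\IR/\IZ$ is a quadratic refinement, $q(H+H')=q(H)+q(H')+\frac12\ip{H}{H'}$ \cite{APP}. Two refinements differ by $\ip{x}{\cdot\,}$ for some $x\in V$, and the corresponding groups are conjugate by a translation. Hence the choice of $q$, or of the characteristics, is a choice of origin for $C$. Vanishing characteristics correspond to $q_0(\eta,\tilde\eta)=\frac12\eta^\Lambda\tilde\eta_\Lambda$. The quotient $\Gamma_q\backslash(V\times\IR)$ is a circle bundle over the torus $V/\Gamma$.

For $M\in Sp(\Gamma)$, the map $T_{u,\kappa}M$ of \eqref{gform} descends to this quotient if and only if it normalizes $\Gamma_q$, that is
\be\label{ucond}
q(MH)-q(H)+\ip{u}{MH}\in\IZ\qquad\text{for all }H\in\Gamma\,.
\ee
Since $q\circ M-q$ is additive and $\Gamma$ is unimodular, there is a solution $u$, unique modulo $\Gamma$. We call the class $g$ of $T_{u,\kappa}M$ modulo $\Gamma_q$ a {\it lift} of $M$. Lifts form a group, and two lifts of the same matrix differ by a shift $T_{0,\kappa}$ with $\kappa\in\IR/\IZ$.

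The problem is to find a homomorphism $M\mapsto g_M$, from $\widehat G$ to the group of lifts, such that $g_M$ is a lift of $M$ and
\be\label{adm}
g_{M_\circ}=T_{0,\chi/24}\,.
\ee
We call this an {\it admissible action}. Given one, the quotient of $\tM\times V\times\IR$ by $\Gamma_q$ and $\widehat G$ is a circle bundle over a torus bundle on $\hM$. By \eqref{adm}, the transformation \eqref{kahler} with $\theta=2\pi$ is the identity on this quotient. So \eqref{kahler} becomes a $U(1)$ action covering the principal action on $\hM$. Dividing by it gives a circle bundle $\cC$ over a torus bundle on $\cM_c$, to which the metric descends. Differentiating \eqref{Dsigma} gives its curvature \eqref{curv}.

Two admissible actions differ by a character of $\pi_1(\cM_c)$. Existence is not automatic, since it asks for a central extension of $\pi_1(\cM_c)$ to split.

\subsection{Gauss sums and metaplectic operators}

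A lift $g$ acts on $V/\Gamma$ by an affine map. If $x\in V$ represents a fixed point, choose the representative $T_{u,\kappa}M$ with $Mx+u=x$. The fiber over $x$ is then rotated by $\sigma\mapsto\sigma+2h_g(x)$, with
\be\label{defh}
h_g(x)=\kappa-\tfrac12\ip{u}{x}\quad\text{mod }1\,.
\ee
Let $V^M$ be the kernel of $1-M$. Since $u$ lies in $(1-M)V=(V^M)^\perp$, the function $h_g$ is constant on each component $F$ of the fixed locus. We define
\be
\varepsilon(g)=\text{phase of }\sum_F\E{h_g(F)}\,.
\ee
Appendix \ref{appA} shows that the sum is never zero.

The basic example is the transvection $M_\gamma C=C+\ip{\gamma}{C}\gamma$ along a primitive vector. Here \eqref{ucond} gives $u=-(q(\gamma)+\frac12)\gamma$. The fixed locus $\ip{\gamma}{x}=q(\gamma)+\frac12$ mod 1 is connected, so that
\be\label{transv}
\varepsilon(T_{u,\kappa}M_\gamma)=\E{\kappa+\tfrac12\bigl(q(\gamma)+\tfrac12\bigr)^2}.
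\ee

To understand $\varepsilon$, consider the Hilbert space of $\Gamma_q$-invariant functions of $(C,\sigma)$ which are proportional to $e^{-\I\pi\sigma}$. Lifts act on it unitarily by $U_g\Phi=\Phi\circ g^{-1}$. For $q=q_0$ its elements are the theta series
\be\label{theta}
\Phi(C,\sigma)=\sum_{n\in\IZ^{b_3/2}}\Psi(\zeta-n)\,\E{\tz_\Lambda n^\Lambda-\tfrac12\zeta^\Lambda\tz_\Lambda-\tfrac12\sigma},\qquad\Psi\in L^2(\IR^{b_3/2})\,.
\ee
The operators $(R_v\Phi)(C,\sigma)=\Phi(C+v,\sigma+\ip{v}{C})$ preserve this space and satisfy
\be
R_vR_{v'}=\E{\tfrac12\ip{v}{v'}}R_{v+v'}\,,\qquad U_gR_vU_g^{-1}=R_{Mv}\,.
\ee
On $\Psi$ they form the Schr\"odinger representation, $R_{(v,\tilde v)}\Psi(\xi)=\E{-\tilde v\xi-\frac12v\tilde v}\Psi(\xi+v)$. For any real symplectic matrix $M$ there is a unique unitary operator of the form
\be\label{defA}
A_M=(\text{positive constant})\times\int_{V/V^M}R_{Mv}R_{-v}\,\de v\,.
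\ee
In Appendix \ref{appA} we prove that
\begin{align}
U_g&=\varepsilon(g)\,A_M\,,\label{UA}\\
A_{M_1}A_{M_2}&=\E{\tfrac18\,\mu(M_1,M_2)}A_{M_1M_2}\,,\label{AA}\\
\mu(M_1,M_2)&=\sign(\Sigma;V)\,.\label{meyer}
\end{align}
Here $\mu(M_1,M_2)$ is defined as the signature of the quadratic form
\be\label{defQ}
Q=\ip{v_1}{M_1v_1}+\ip{v_2}{M_2v_2}\quad\text{on}\quad\{(v_1,v_2):\ (1-M_1)v_1+(1-M_2)v_2=0\}\,.
\ee
In \eqref{meyer}, $\Sigma$ is a pair of pants carrying the local system $V$, with monodromies $M_1$, $M_2$ and $(M_1M_2)^{-1}$ along its oriented boundary. The right-hand side is the signature of the form $-\int_\Sigma\langle\alpha\wedge\alpha\rangle$ on $H^1(\Sigma,\partial\Sigma;V)$. Thus $\mu$ is Meyer's 2-cocycle \cite{Meyer}. Equations \eqref{defA} and \eqref{AA} are known in the theory of the Weil representation \cite{Weil}. We rederive them because the signs matter.

\section{Topology of the hypermultiplet moduli space}\label{sec3}

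By \eqref{UA} and \eqref{AA}, an admissible action amounts to a trivialization of $\mu/8$ on $\widehat G$ with a prescribed value on $M_\circ$. We now obtain one from the geometry of the family.

\subsection{The $\nu$-invariant of a monodromy}

A loop in $\hM$ defines a fibration $Y\to S^1$ with fiber $\cX$. The bundle $\IR\oplus TY$ is the sum of the vertical tangent bundle, which is complex of rank 3, and of a trivial complex line. Its determinant is trivialized by $\Omega$. The complex bordism group vanishes in dimension 7, so $Y$ bounds a stably complex 8-manifold $W$, where $\IR$ is identified with the outward normal. The reduction to rank 3 on the boundary lifts $c_4$ to $H^8(W,Y)$. The trivialization of the determinant lifts $c_1$ to $H^2(W,Y)$. With these relative classes we set
\be\label{defnu}
\nu=\int_W(c_4-c_1c_3)-3\sign(W)\quad\text{mod }48\,.
\ee

This does not depend on $W$. Indeed, in degree 8 the Hirzebruch and Todd polynomials are
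\begin{align*}
45\,L&=-c_1^4+4c_1^2c_2+3c_2^2-14c_1c_3+14c_4\,,\\
720\Td&=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4\,,
\end{align*}
so that
\be\label{LTd}
c_4-c_1c_3-3L=-48\Td\,.
\ee
Two choices of $W$ glue to a closed stably complex manifold. Relative Chern numbers and signatures are additive under gluing, and the Todd genus is an integer. When $W$ has an $SU(4)$-structure extending the boundary data, \eqref{defnu} reduces to $\chi(W)-3\sign(W)$, which is the definition given in \cite{CN}. We shall only use \eqref{defnu}.

Suppose that $W$ is a family of threefolds over a compact oriented surface $\Sigma$ with boundary. It is almost complex, and the Poincar\'e-Hopf theorem gives $\int c_4=\chi\cdot\chi(\Sigma)$. Extend the outward normal of $\Sigma$ to a vector field, and extend $\Omega$ to a section of $\cL$ with $m$ zeros, counted with signs. Then $c_1$ is dual to $\chi(\Sigma)-m$ fibers, on each of which $c_3$ integrates to $\chi$. Therefore
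\be\label{nusum}
\sum_{\text{boundary loops}}\nu=m\chi-3\sign(W)\,.
\ee
An annulus shows that $\nu$ is a function on $\widehat G$, with $\nu(M^{-1})=-\nu(M)$. The constant family over a disc, with $m=1$, gives
\be\label{nucen}
\nu(M_\circ)=\chi\,.
\ee

Now let $\Sigma\to\hM$ be the pair of pants associated with $M_1,M_2\in\widehat G$, so that $m=0$. By the Leray sequence with real coefficients, $H^4(W,\partial W)$ is an extension of $H^1(\Sigma,\partial\Sigma;V)$ by $H^2(\Sigma,\partial\Sigma;H^2(\cX))$. The second space maps to zero in $H^4(W)$, because $\Sigma$ retracts to a graph, and so it lies in the radical of the intersection form. On the first space the form is $-\int_\Sigma\langle\alpha\wedge\alpha\rangle$, where the sign comes from commuting a one-form past a three-form. Hence $\sign(W)=\mu(M_1,M_2)$ by \eqref{meyer}, and \eqref{nusum} becomes
\be\label{nucoc}
\nu(M_1M_2)=\nu(M_1)+\nu(M_2)+3\mu(M_1,M_2)\,.
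\ee

\subsection{The monodromy action}

Let $g_M$ be the unique lift of $M$ such that
\be\label{defg}
\varepsilon(g_M)=\E{\frac{\nu(M)}{24}},\qquad\text{equivalently}\qquad U_{g_M}=\E{\frac{\nu(M)}{24}}A_M\,.
\ee
This is condition \eqref{main}. By \eqref{AA} and \eqref{nucoc}, $U_{g_{M_1}}U_{g_{M_2}}=U_{g_{M_1M_2}}$. Different lifts of one matrix have different operators $U_g$, so $M\mapsto g_M$ is a homomorphism. By \eqref{nucen} it satisfies \eqref{adm}. It is therefore an admissible action.

Suppose next that $q$ takes values in $\frac12\IZ/\IZ$. Then $u\in\frac12\Gamma$, and the lifts with $\kappa\in\frac18\IZ$ form a subgroup. Primitive transvections generate $Sp(\Gamma)$, so this subgroup is generated by $T_{0,1/8}$ and by the lifts $T_{u,0}M_\gamma$. By \eqref{UA} and \eqref{AA}, $\varepsilon^8$ is a character, and by \eqref{transv} it equals 1 on these generators. Thus $\varepsilon(T_{u,0}M)$ is always an eighth root of unity, and \eqref{defg} gives $24\kappa\in\IZ$. This completes the proof of (I).

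The formula has a simple heuristic origin in the coupling $B\wedge(\frac12G\wedge G-I_8)$. On a closed CY fourfold, $I_8$ integrates to $\frac1{24}$ of the Euler number, while flux quantization makes $\frac12\int G^2$ equal to $\frac18$ of the signature modulo integers \cite{Witten}. The number $\nu/24$ measures the failure of the two terms to cancel when there is a boundary.

\subsection{The RR torus bundle}\label{sec33}

The shifts $u$ can all be removed by a change of origin only if the monodromy group preserves some refinement $q$. By \eqref{ucond} this requires $q(\gamma)=\frac12$ for every primitive vanishing cycle $\gamma$.

Consider the intersection of a quadric and a quartic in $\mathbb P^5$. By Lefschetz theory its vanishing cycles span $\Gamma$ and are all conjugate up to sign, so they are primitive. A generic member which contains the plane $x_1=x_2=x_3=0$ is given by $\sum_{i=1}^3x_il_i=\sum_{i=1}^3x_ik_i=0$, with $l_i$ linear and $k_i$ cubic. It has nodes at the $1+3+9=13$ points of the plane where the vectors $(l_i)$ and $(k_i)$ are dependent. Quartics separate these points, so each node defines its own branch of the discriminant. The corresponding vanishing spheres $\gamma_j$ are disjoint. With suitable orientations they form the boundary of the plane with 13 balls removed. An invariant refinement would then satisfy
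\be
0=q\Bigl(\sum_j\gamma_j\Bigr)=\sum_jq(\gamma_j)=\frac{13}{2}\quad\text{mod }1\,,
\ee
which is impossible. This agrees with Beauville's description of the monodromy groups of complete intersections \cite{Beauville}.

For this threefold, therefore, the bundle of RR tori has no flat section, whatever admissible action is chosen. The shifts by half-periods found in \cite{GMN,AB} cannot be avoided, and the description of \cite{APP} as a circle bundle over the intermediate Jacobian applies only on a finite cover of $\cM_c$.

\section{The fivebrane partition function}\label{sec4}

A one-fivebrane term is a theta series \eqref{theta} whose wave function depends on $p\in\tM$. By \eqref{defg}, it is invariant under monodromies exactly when
\be\label{wave}
\Psi(Mp)=\E{\frac{\nu(M)}{24}}A_M\Psi(p)\,.
\ee
In this section we show that the Gaussian wave function of the B-model has this property.

\subsection{Normalization by the genus one amplitude}

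Give each fiber the Ricci-flat metric in the class of the polarization. Let $\tau_j$ be the ratio of the Quillen metric to the $L^2$ metric on the determinant of the cohomology of holomorphic $j$-forms, both taken as squared norms. Serre duality gives $\tau_{3-j}=\tau_j$, so the BCOV torsion is
\be
\tau=\prod_j\tau_j^{(-1)^jj}=\tau_1/\tau_0^3\,.
\ee
Up to a constant it is the invariant of \cite{FLY,EFM}, and the genus one amplitude is $F_1=-\frac12\log\tau$. With $\de^c=(\partial-\bar\partial)/4\pi\I$, the holomorphic anomaly equation reads \cite{BCOV,FLY,EFM}\footnote{The sign of $\chi$ is that of \cite{FLY,EFM}. It is opposite to the one in Section 2.5 of \cite{APP}.}
\be\label{anomaly}
\de\de^c\log\tau=-c_1(H^{2,1})-\Bigl(3+\frac{\chi}{12}\Bigr)c_1(\cL)\,.
\ee

The Lagrangian subspace $P=H^{0,3}\oplus H^{2,1}$ of $V\otimes\IC$ is the graph $\tz=\bar\cN\zeta$ of the Weil period matrix, with ${\rm Im}\,\bar\cN>0$. It carries the unitary connection $\nabla$ obtained by projecting the flat one. Equation \eqref{anomaly} is the integrability condition for
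\be\label{defe}
\nabla e=\Bigl[\partial\log\tau-\I\Bigl(4+\frac{\chi}{12}\Bigr)\cA\Bigr]e\,,\qquad\|e\|^2=\tau\,,
\ee
which defines a section $e$ of $\det P$ over $\tM$, up to a constant phase. For any non-zero $e\in\det P$, let $\Delta(e)\ne0$ be the determinant of its $\zeta$-components, and set
\be\label{defZ}
\Psi_e(\xi)=\Delta(e)^{-1/2}\,\E{\tfrac12\xi^\Lambda\bar\cN_{\Lambda\Sigma}\xi^\Sigma}.
\ee
We define $\cZ$ as the theta series \eqref{theta} with wave function $\Psi_{e(p)}$, the square root being continuous on $\tM$.

In special coordinates, $\Delta^{-1/2}$ equals $e^{f_1}(\bar X^\Lambda\,{\rm Im}F_{\Lambda\Sigma}\,\bar X^\Sigma)^{-1/2}$ up to a positive function and a constant. Here $F$ is the prepotential and $f_1$ is the holomorphic part of $F_1$. This is the normalization found in \cite{APP}, without the flux-dependent insertion that also appears there. Under \eqref{kahler}, $\Delta^{-1/2}$ acquires the phase $e^{\I(2+\chi/24)\theta}$ and $e^{-\I\pi\sigma}$ acquires $e^{-\I\chi\theta/24}$. So $\cZ$ has the integer weight of a section of $\cL^{-2}$. It remains to prove \eqref{wave}.

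\subsection{An analytic formula for $\nu$}

Fix a loop $\ell$ in $\hM$ representing $M$. Give $Y$ a submersion metric with Ricci-flat fibers, and let the length of the base tend to infinity. Let $\eta_B\in\IR$ be the limit of the eta invariant of the signature operator. Let $\eta_D\in\IR/\IZ$ be the limit of the reduced eta invariant of the spin$^c$ Dirac operator. We use the following results.

\begin{itemize}
\item[i)] The family is a K\"ahler fibration. The connection on the vertical tangent bundle is therefore the Chern connection, and the Bismut-Freed connection on each determinant line is the Chern connection of the Quillen metric \cite{BGS}. The degree one eta form compares this connection with the $L^2$ connection. For the Dolbeault operator on $j$-forms it is thus $-\de^c\log\tau_j$. It is normalized so that its differential is the index density minus the first Chern form of the $L^2$ metric.

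\item[ii)] In the limit, the Chern-Simons forms between the Levi-Civita connection of $Y$ and the vertical connection vanish \cite{BF}. For any unitary connection on $W$ extending the latter, the index theorem of \cite{APS} then gives
\be\label{aps}
\sign(W)=\int_WL-\eta_B\,,\qquad\int_W\Td=\eta_D\quad\text{mod }1\,.
\ee

\item[iii)] Since $\chi(\mathcal O_\cX)=0$, the holonomy theorem \cite{BF} identifies $\E{\eta_D}$ with the holonomy of the determinant line of $\mathcal O_\cX$, which is $\cL$. By i),
\be\label{etaD}
\eta_D=-\oint_\ell\Bigl(\de^c\log\tau_0+\frac{\cA}{2\pi}\Bigr)\quad\text{mod }1\,.
\ee

\item[iv)] As a real number, $\eta_B$ is twice the integral of the eta form of the vertical signature operator, plus the eta invariant $\eta_V(\ell)$ of the signature operator on the circle twisted by the cohomology of the fiber \cite{adiabatic}. There is no correction from higher Leray differentials when the base is a circle. Only $H^3$ contributes to $\eta_V$, since each pair $H^k\oplus H^{6-k}$ gives a symmetric spectrum. On a K\"ahler manifold the signature operator is the Dirac operator of the Clifford module $\bigoplus_j\Lambda^{j,*}$. By i),
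\be\label{etaB}
\eta_B=\eta_V(\ell)-4\oint_\ell\de^c\log(\tau_0\tau_1)\,.
\ee

\item[v)] The invariant $\eta_V$ is defined for any flat real symplectic bundle on a circle with a positive polarization $P$. For such a bundle on a compact surface one has \cite{APS,Atiyah}
\be\label{apsV}
\sign(\Sigma;V)=-4\int_\Sigma c_1(P)-\eta_V(\partial\Sigma)\,.
\ee
\end{itemize}

We now express the relative classes in \eqref{defnu} by Chern forms. The boundary connection preserves the reduction to rank 3, so $c_4$ has no boundary term. Since the fibers are Ricci-flat, $\Omega$ has constant norm along them, and the connection form of the determinant in the frame $\Omega^{-1}$ is $-\I\cA$. The relative number $\int c_1c_3$ is therefore the integral of the Chern forms minus $\chi\oint\cA/2\pi$. Using \eqref{LTd} and \eqref{aps},
\be
\nu=3\eta_B-48\eta_D+\chi\oint_\ell\frac{\cA}{2\pi}\quad\text{mod }48\,.
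\ee
When \eqref{etaD} and \eqref{etaB} are substituted, the torsions combine into $\tau_1/\tau_0^3$:
\be\label{nuan}
\nu(M)=3\eta_V(\ell)-12\oint_\ell\de^c\log\tau+(48+\chi)\oint_\ell\frac{\cA}{2\pi}\quad\text{mod }48\,.
\ee

\subsection{Cancellation of the phases}

Let $M$ be any real symplectic matrix, and $\ell$ a path in the Siegel upper half-space from a fixed polarization $P_0$ to $MP_0$. Transport $e_0\in\det P_0$ along $\ell$ with $\nabla$, obtaining $e_1$, and continue the square root in \eqref{defZ}. A metaplectic operator over $M$ maps $\Psi_e$ to $\Psi_{Me}$ times a phase independent of $e$ \cite{Folland}. It therefore commutes with this transport, and
\be
\Psi_{e_1}=b(\ell)\,A_M\Psi_{e_0}
\ee
for some phase $b(\ell)$. We claim that $b(\ell)=\E{\eta_V(\ell)/8}$.

Take arbitrary paths $\ell_1,\ell_2,\ell_{12}$ for $M_1,M_2,M_1M_2$. The paths $\ell_1$, $M_1\ell_2$ and $\ell_{12}^{-1}$ bound a triangle, which defines a pair of pants $\Sigma$. Transport along the first two sides sends $\Psi_{e_0}$ to $b(\ell_1)b(\ell_2)A_{M_1}A_{M_2}\Psi_{e_0}$. Transport around the triangle multiplies $e$ by $\E{\int_\Sigma c_1(P)}$, and hence multiplies $\Psi_e$ by $\E{-\frac12\int_\Sigma c_1(P)}$. By \eqref{AA},
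\be
\frac{b(\ell_1)\,b(\ell_2)}{b(\ell_{12})}=\E{-\frac12\int_\Sigma c_1(P)-\frac18\,\mu(M_1,M_2)}.
\ee
By \eqref{apsV} and \eqref{meyer}, $\E{\eta_V/8}$ satisfies the same relation. As the three paths are arbitrary, the ratio $b/\E{\eta_V/8}$ depends only on $M$ and is a character of the real symplectic group. This group is perfect, which proves the claim.

Finally, let $\ell$ be a path from $p$ to $Mp$ in $\tM$. By \eqref{defe}, $e(Mp)$ differs from the parallel transport of $e(p)$ by the exponential of the integral of the bracket. Therefore
\be
\Psi_{e(Mp)}=\E{\frac{\eta_V(\ell)}{8}-\frac12\oint_\ell\de^c\log\tau+\Bigl(2+\frac{\chi}{24}\Bigr)\oint_\ell\frac{\cA}{2\pi}}A_M\Psi_{e(p)}\,.
\ee
By \eqref{nuan} the phase is $\E{\nu(M)/24}$, which is \eqref{wave}. Any other lift of $M$ would multiply $\cZ$ by a non-trivial phase. This proves (II).

\section{Conifold points, large volume and S-duality}\label{sec5}

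We now evaluate $g_M$ near the boundary of $\cM_c$. Sections \ref{sec51} and \ref{sec53} do not use Section \ref{sec4}, and so they also test its signs and normalizations.

\subsection{Conifold monodromy and D-instantons}\label{sec51}

Let $W$ be a smooth fourfold fibered over a disc with coordinate $t$, whose central fiber has one node, with primitive vanishing cycle $\gamma$. Choose $\Omega_t$ so that $\de t\wedge\Omega_t$ vanishes nowhere on $W$. The counterclockwise loop acts on the periods by $M_\gamma$.

The space $W$ retracts to $\cX$ with a 4-cell attached along $\gamma$. Hence $\int c_4=\chi+1$. Also $H_4(W,\IR)=H_4(\cX,\IR)$, and since these cycles can be moved to different fibers, $\sign(W)=0$. The boundary frame $t\partial_t\wedge\Omega_t^{-1}$ extends with a simple zero along one fiber, so $\int c_1c_3=\chi$. Therefore
\be\label{nucon}
\nu=1\,.
\ee
For $q=q_0$, in a frame where $\ip{\gamma}{C}$ is one of the coordinates $\zeta$, equations \eqref{transv} and \eqref{defg} give $\kappa=-\frac1{12}$. Explicitly,
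\be\label{conif}
\tz\mapsto\tz+\zeta-\tfrac12\,,\qquad\sigma\mapsto\sigma+\tfrac12\zeta-\tfrac16\,,\qquad
\Psi(\xi)\mapsto\E{\tfrac12\xi^2-\tfrac1{12}}\Psi(\xi)\,.
\ee
The last factor is the monodromy of the familiar terms $(\frac12\xi^2-\frac1{12})\log\xi$ in the topological string free energy.

Let us compare this with D-instantons. The twistor space has Darboux coordinates $(\Xi,\tilde\alpha)$, on which lifts act in the same way as on $(C,\sigma)$ \cite{APP}. A function $f$ of $\xi=\ip{\gamma}{\Xi}$ generates the contact transformation
\be\label{contact}
\Xi\mapsto\Xi+f'(\xi)\,\gamma\,,\qquad\tilde\alpha\mapsto\tilde\alpha+\xi f'(\xi)-2f(\xi)\,,
\ee
and these transformations compose additively in $f$. The light instantons of charges $\pm\gamma$ cause jumps across two BPS rays, generated by \cite{APSV,APP,Rogers}
\be
f_{\pm\gamma}=\frac1{4\pi^2}\Li_2\bigl(\E{\mp s}\bigr),\qquad s=\xi-q_{\rm D}(\gamma)\,,
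\ee
where $q_{\rm D}$ is the D-instanton quadratic refinement. Along a loop around the conifold locus, both rays sweep once around the twistor sphere. For the Darboux coordinates to be single-valued there, as in the Ooguri-Vafa geometry \cite{OV,GMN,Neitzke}, the monodromy must equal the product of the two jumps modulo $\Gamma_q$. We call this physical requirement the {\it conifold condition}.

The inversion formula for the dilogarithm gives
\be
f_\gamma+f_{-\gamma}=\tfrac12\bigl(s^2-s+\tfrac16\bigr),\qquad0<{\rm Re}\,s<1\,.
\ee
For this function, \eqref{contact} has the form $T_{u,\kappa}M_\gamma$ with $u=-(q_{\rm D}(\gamma)+\frac12)\gamma$. It is a lift if and only if $q_{\rm D}(\gamma)=q(\gamma)$. On its fixed locus $s=\frac12$ it shifts $\tilde\alpha$ by $\frac1{12}$, so its Gauss phase is $\E{1/24}$. By \eqref{nucon}, the conifold condition holds exactly when $q_{\rm D}(\gamma)=q(\gamma)$ and the lift is $g_M$.

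For complete intersections in projective space, Lefschetz theory shows that conifold loops generate $\pi_1(\cM_c)$, and that the vanishing cycles are primitive and span $\Gamma$. In that case the conifold condition forces $q_{\rm D}=q$, and \eqref{defg} is the only admissible action which satisfies it.

The quintic provides a global check. Its monodromy group preserves a refinement \cite{Beauville}, for which $u=0$ and $\kappa$ is a character of $\widehat G$, equal to $\frac1{24}$ on conifold loops.\footnote{This value is not in $\frac{\chi}{24}\IZ+\IZ=\frac13\IZ$, the set to which $\kappa$ was restricted in \cite{APP}.} A pencil of quintics has $5\cdot4^4=1280$ nodal members, and $\Omega_t\sim1/t$ at infinity. The product of the conifold loops is thus $M_\circ^{-1}$. Condition \eqref{adm} requires $1280=-\chi$ mod 24, which is true for $\chi=-200$.

\subsection{Large volume monodromy}

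Consider a projective degeneration over a disc, whose monodromy $M=e^N$ is unipotent and preserves the Lagrangian subspace $V_e=\{\zeta=0\}$. Choose $\Omega_t$ to generate the canonical extension of $\cL$. At a large complex structure point this is the gauge $X^0=1$, up to a unit. It is known \cite{Yoshikawa,EFM} that
\be
\log\tau=a\log|t|^2+O\bigl(\log\bigl|\log|t|\bigr|\bigr),\qquad a\in\mathbb Q\,.
\ee
Take $q=q_0$. Since $q_0$ vanishes on $V_e\cap\Gamma$, equation \eqref{ucond} allows us to write $g_M=T_{u,\kappa}M$ with $u\in V_e$. We shall show that
\be\label{kappaa}
\kappa=-\frac a2\quad\text{mod }1\,.
\ee

The map $g_M$ preserves the locus $\zeta=0$, where it shifts $\sigma$ by $2\kappa$. The average of $\cZ$ over $\tz$ on this locus is $\Delta^{-1/2}e^{-\I\pi\sigma}$. By (II), $\E{\kappa}$ is therefore the monodromy of $\Delta^{-1/2}$.

Let $w_t$ generate the canonical extension of $\det H^{2,1}$. By \eqref{defe}, $e$ is a positive multiple of $\phi(t)\,\bar\Omega_t\wedge w_t$, where $\phi$ is multivalued holomorphic and
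\be
|\phi|^2=\tau\,\|w_t\|^{-2}\,\|\Omega_t\|^{-6-\chi/6}\,.
\ee
The Hodge norms, as well as $\det{\rm Im}\,\bar\cN$, are bounded above and below by powers of $|\log|t||$ \cite{Schmid}. The harmonic function $\log|\phi|^2-a\log|t|^2$ therefore extends to $t=0$, and $\phi$ is $t^a$ times a unit.

It remains to see that $\Delta_0=\Delta(\bar\Omega_t\wedge w_t)$ has no winding. Write $t=\E{y}$. The frames of the Hodge filtration have the form $e^{yN}v_i(t)$, with $v_i$ holomorphic at $t=0$ \cite{Schmid}. The real symplectic matrix $e^{({\rm Re}\,y)N}$ acts on $V/V_e$ with determinant 1, and so it drops out of $\Delta_0$. Hence $\|\Omega_t\|^2\Delta_0$ is a polynomial in $\log|t|$, up to an error $O(|t|^{1/2})$. This polynomial is non-zero, by the norm bounds and the identity $\|e\|^2=|\Delta(e)|^2\det(2\,{\rm Im}\,\bar\cN)$. So $\Delta_0$ does not wind on small circles, and \eqref{kappaa} follows. This completes the proof of (III).

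At a conifold point $a=\frac16$ \cite{FLY,EFM}, and \eqref{kappaa} agrees with \eqref{conif}. At a large complex structure point, the transformation found in \cite{AB} is of the form $T_{u,\kappa}M$ with $u\in V_e$ and $\kappa$ given by \eqref{ABvalue}. It coincides with $g_M$ if and only if
\be
12a=c_{2,a}\epsilon^a\quad\text{mod }24\,.
\ee
The equality $12a=c_{2,a}\epsilon^a$ is the leading term of genus one mirror symmetry \cite{BCOV}. It is a theorem for the mirror quintic \cite{FLY}, and we do not prove it in general.

\subsection{The mirror quintic}\label{sec53}

For the mirror quintic, $\chi=200$, and the large volume shift can be found without any analysis. Let $M_0$ and $M_1$ be the large volume and conifold loops, with $\Omega$ normalized so that the fundamental period tends to 1. Then $\Omega$ has a simple zero at the smooth Fermat point $\psi=0$ \cite{COGP}, and so
\be\label{rel}
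(M_0M_1)^5=M_\circ^{-1}\,.
\ee
In the large volume frame of \cite{APP}, the vanishing cycle satisfies $\ip{\gamma}{C}=-\tz_0$. On the hyperplane $\zeta^0=0$, the matrix $M_0$ fixes $\zeta^1$ and acts by
\be
\tz_1\mapsto\tz_1-5\zeta^1\,,\qquad\tz_0\mapsto\tz_0-\tz_1+j\zeta^1\,,
\ee
where the integer $j$ depends on the frame. For $q=q_0$, equation \eqref{ucond} allows us to take $u\in V_e$ with $u_1=\frac52$. The point
\be
x:\qquad\zeta^0=0\,,\quad\zeta^1=\tfrac12\,,\quad\tz_0=\tfrac12\,,\quad\tz_1=u_0+\tfrac j2
\ee
of the torus is then fixed by both $g_{M_0}$ and $g_{M_1}$. The rotation of the fiber over $x$ is additive under composition. It equals $\kappa-\frac58$ for $M_0$ by \eqref{defh}, and $\frac1{24}$ for $M_1$ by \eqref{nucon}. Thus \eqref{rel} gives
\be
5\,(24\kappa-15+1)=-200\quad\text{mod }24\,.
\ee
Since $24\kappa$ is an integer and 5 is invertible modulo 24, the solution is
\be
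\kappa=-\frac{50}{24}\quad\text{mod }1\,.
\ee
This is the value \eqref{ABvalue} required by S-duality for the quintic, which has $c_{2,1}=50$. It also agrees with \eqref{kappaa} and the exponent $a=50/12$ of \cite{FLY}.

\section{Discussion}\label{sec6}

We have constructed the perturbative HM moduli space globally for every CY threefold, and given the shift of the NS axion under every monodromy. With this shift, the fivebrane theta series normalized by the genus one amplitude is single-valued. The same formula accounts for the constant term in the inversion relation of the dilogarithm at conifold points and, given genus one mirror symmetry, for the shift required by S-duality at large volume.

Statements (I) and (II) are geometric, and take the one-loop metric as their input. That string theory selects \eqref{defg} among the admissible actions follows from either of two physical requirements. One is that $\cZ$ be single-valued. The other, for complete intersections in projective space, is the conifold condition. We have not derived the normalization of $\cZ$ from the fivebrane worldvolume, and we have ignored torsion components of the RR field.

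Several questions remain. Equation \eqref{wave} must hold for the exact wave function of one fivebrane, but we have verified it only for the Gaussian one. It should constrain the prefactors by which the twistorial wave function of \cite{APP} differs from the topological string amplitude. For $k>1$ the action $g_M$ leaves no phase to be chosen, although the wave functions which realize it are not known. Finally, our results do not address the inconsistency of the present twistorial construction at the multi-instanton level \cite{ABe}. They do specify the full monodromy action with which any solution has to be compatible.

\appendix
\section{Gauss sums and the signature cocycle}\label{appA}

We use the Weyl calculus \cite{Folland}. Every continuous operator from Schwartz functions to tempered distributions can be written uniquely as $R(K)=\int_VK(w)R_w\,\de w$, with $K$ a tempered distribution which we call its kernel. If $R(K)$ is bounded and $\varphi$ is a Schwartz function, then $\Tr R(K)^\dagger R(\varphi)=\int\bar K\varphi$. The integral in \eqref{defA} equals
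\be\label{chirp}
\int_{V/V^M}\E{\tfrac12\ip{v}{Mv}}R_{(M-1)v}\,\de v\,,
\ee
so it has a non-zero tempered kernel. Shifting $v$ in \eqref{defA} shows that it intertwines $R_w$ with $R_{Mw}$. By Schur's lemma it is a non-zero multiple of a unitary metaplectic operator, and so $A_M$ is well defined.

\subsection{Proof of \eqref{UA}}

The operator $U_g^\dagger R(\varphi)$ has a smooth integral kernel on the torus. Its trace is
\be
\sum_{u}\int_{V/\Gamma}\de C\ \varphi(C-MC-u)\ \E{-\kappa+\tfrac12\ip{u}{MC}-\tfrac12\ip{C}{MC+u}},
\ee
where the sum runs over the representatives $T_{u,\kappa}M$ of $g$, with $\kappa$ taken modulo 1. The summand is unchanged if we shift $C$ by $H\in\Gamma$ and conjugate the representative by $T_{H,q(H)}$. This replaces $u$ by $u+(1-M)H$. We may therefore sum over $u$ modulo $(1-M)\Gamma$ and integrate over $V/(\Gamma\cap V^M)$.

A shift of $C$ by $y\in V^M$ multiplies the integrand by $\E{\ip{u}{y}}$. Only the classes with $u=(1-M)x$ for some $x\in V$ survive the integration over $y$. These correspond one-to-one to the components $F$ of the fixed locus. Setting $C=x-v$, the argument of the exponential becomes $-h_g(x)-\frac12\ip{v}{Mv}$. Up to a positive constant the trace is thus
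\be
\sum_F\E{-h_g(F)}\int_{V/V^M}\E{-\tfrac12\ip{v}{Mv}}\varphi\bigl((M-1)v\bigr)\,\de v\,.
\ee
Comparing with \eqref{chirp}, $U_g$ is a positive multiple of $\sum_F\E{h_g(F)}A_M$. Both operators are unitary, so the sum is non-zero and \eqref{UA} holds.

\subsection{Proof of \eqref{meyer}}

Represent a class in $H^1(\Sigma,\partial\Sigma;V)$ by $\de x$, where $x$ maps the universal cover of $\Sigma$ to $V$ and is constant on each boundary component. Let $x_1$, $x_2$ and $0$ be its values on the components stabilized by $M_1$, $M_2$ and $M_1M_2$. Then $x\circ M_i=M_ix+a_i$, with $a_i=(1-M_i)x_i$ and $a_1+M_1a_2=0$. The classes are parametrized by the pairs $(x_1,x_2)$ which obey this constraint.

Cut $\Sigma$ along two arcs from the third boundary to the first two, and apply Stokes' theorem to $\ip{x}{\de x}$. The two sides of the first arc contribute $-\ip{a_1}{M_1x_1}$, and those of the second contribute $\ip{a_1}{M_1x_2}=-\ip{a_2}{x_2}$. Hence
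\be
-\int_\Sigma\langle\de x\wedge\de x\rangle=\ip{x_1}{M_1x_1}+\ip{x_2}{M_2x_2}\,.
\ee
With $x_1=M_1v_1$ and $x_2=v_2$, this is the form \eqref{defQ}. In particular $\mu$ is a 2-cocycle, by additivity of the signature \cite{Meyer}.

\subsection{Proof of \eqref{AA}}

Suppose first that $1-M_2$ and $1-M_1M_2$ are invertible. By \eqref{chirp}, the kernel of $A_{M_1M_2}$ is a smooth function which is positive at $w=0$. The kernel of $A_{M_1}A_{M_2}$ is a Fresnel integral over $v_1\in V/V^{M_1}$, in which $v_2$ is fixed by $(M_1-1)v_1+(M_2-1)v_2=w$. To justify this, multiply the kernel of $A_{M_2}$ by a Gaussian cutoff and remove it in the sense of distributions. At $w=0$ the integral is a positive multiple of $\int\E{Q/2}$. Its phase is $\E{\mu/8}$, provided $Q$ is non-degenerate on $V/V^{M_1}$.

The symmetric bilinear form associated with $Q$ is $\ip{v_2-M_1v_1}{(1-M_1)v_1'}$. A vector in its radical has $v_2-M_1v_1\in V^{M_1}$. After changing $v_1$ by an element of $V^{M_1}$ we may assume $v_2=M_1v_1$. The constraint then reads $v_1=M_2M_1v_1$, so $v_1=0$. This proves \eqref{AA} in the case at hand.

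In general, the two sides of \eqref{AA} differ by a phase $c(M_1,M_2)$. Since $\mu$ is a cocycle,
\be
c(M_1,M_2)\,c(M_1M_2,M_3)=c(M_1,M_2M_3)\,c(M_2,M_3)\,.
\ee
For generic $M_3$, the matrices $1-M_3$, $1-M_2M_3$ and $1-M_1M_2M_3$ are invertible. The three factors which involve $M_3$ then equal 1, and so does $c(M_1,M_2)$.

\end{document}
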